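\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\tilde{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{Superlinear online Ramsey numbers\\ of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The online Ramsey number $\tr(H;q)$ is the least number of edges with which Builder can force a monochromatic copy of $H$, when he draws the edges one at a time and Painter answers each of them with one of $q$ colors. Conlon asked whether online Ramsey numbers of bounded-degree graphs are linear in the number of vertices [SIAM J.\ Discrete Math.\ 23 (2009), 1954--1963]. We show that this fails for every $q\ge3$. For $q\ge 4$ there are $n$-vertex graphs of maximum degree three with $\tr(H;q)\ge n2^{\Omega(\sqrt{\log n})}$, which matches the best known lower bound for size Ramsey numbers. The original case $q=2$ remains open, but we prove the same bound there when Builder draws $n^{\varepsilon}$ edges at a time.
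\end{abstract}

\section{Introduction}

The \emph{$q$-color online Ramsey game} takes place on an infinite set of vertices, called the board. A round consists of Builder joining two nonadjacent vertices and Painter giving the new edge one of $q$ colors. The \emph{online Ramsey number} $\tr(H;q)$ is the least number of rounds within which Builder can force a monochromatic copy of $H$. When the colors have different targets, we write $\tr(H_1,\ldots,H_q)$.

If Builder has to reveal all his edges before any of them is colored, we obtain the \emph{size Ramsey number} $\hat{r}(H;q)$. Hence $\tr(H;q)\le\hat{r}(H;q)$, and both numbers are nondecreasing in $q$. The game goes back to Beck \cite{Beck1993} and to Kurek and Ruci\'nski \cite{KR}, and its central question is how much Builder gains from seeing the colors. For complete graphs, Conlon \cite{Conlon} proved that the gain is exponential for infinitely many orders.

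Among sparse graphs, paths have received the most attention. Their online Ramsey numbers are linear, and the work on them concerns the constant. For instance, the formula for $\tr(P_4,P_n)$ conjectured by Cyman, Dzido, Lapinskas, and Lo \cite{CDLL} was established by Zhang and Zhang \cite{ZZ} and by Bednarska-Bzd\k{e}ga \cite{BB}. Some representative results are collected below.

\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Function & Range & Estimate & Reference\\ \hline\hline
$\tr(P_n,P_n)$ & $n\ge2$ & at most $4n-7$ & \cite{GKP}\\ \hline
$\tr(P_4,P_n)$ & $n\ge4$ & $\lceil 7n/5\rceil-1$ & \cite{BB,ZZ}\\ \hline
$\tr(P_k,P_n)$ & fixed $k\ge10$ & $(5/3+o(1))n$ & \cite{BB,MP}\\ \hline
$\tr(H;q)$ & bounded degree and treewidth & $O(|V(H)|)$ & \cite{Berger}\\ \hline
\end{tabular}
\end{center}

Our subject is how far this linear behavior extends. After proving that paths have linear size Ramsey numbers \cite{Beck1983}, Beck \cite{Beck1990} asked whether all graphs of bounded degree do. R\"odl and Szemer\'edi \cite{RS} found a counterexample, and the strongest bound that we know of is due to Tikhomirov. All logarithms in this paper have base two.

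\begin{theorem}[\cite{Tik}]\label{thm:tik}
There is $\delta>0$ such that, for all large $n$, some $n$-vertex graph $H$ of maximum degree three satisfies $\hat{r}(H;2)\ge n2^{\delta\sqrt{\log n}}$.
\end{theorem}

In 2009, Conlon asked whether playing online restores linearity.

\begin{problem}[{\cite[Problem 4.1]{Conlon}}]\label{prob}
Is there, for every $\Delta$, a constant $c$ such that $\tr(H;2)\le cn$ for all $n$-vertex graphs $H$ of maximum degree $\Delta$?
\end{problem}

The colorings behind Theorem \ref{thm:tik} avoid a red $H$ and cover the blue edges by few vertices. No online strategy can do this. Indeed, Builder can embed $H$ in red vertex by vertex, always joining a fresh vertex to the neighbors that are already embedded. Whenever a blue edge appears, he discards both of its ends. After at most $3n$ attempts he has a red $H$ or $n$ disjoint blue edges, so
\begin{equation}\label{eq:matching}
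\tr(H,nK_2)\le 3\Delta n .
\end{equation}
To our knowledge, no superlinear lower bound for the online Ramsey number of a bounded-degree graph was known for any fixed number of colors.

We show that the answer to Problem \ref{prob} becomes negative as soon as there are more than two colors.

\begin{theorem}\label{thm:main}
There is $\delta>0$ such that the following hold for all large $n$.
\begin{itemize}
\item[(a)] Some connected $n$-vertex graph $H$ of maximum degree three satisfies
\[\tr(H;q)\ge n2^{\delta\sqrt{\log n}}\qquad\text{for all }q\ge4.\]
\item[(b)] Some connected $n$-vertex graph $H$ of maximum degree at most $63$ satisfies
\[\tr(H;q)\ge n2^{\delta(\log n)^{1/13}}\qquad\text{for all }q\ge3.\]
\end{itemize}
\end{theorem}

The degree in (a) is optimal by the last row of the table. The proof of (b) gives the same bound for $\tr(H,H,nK_2)$, in contrast with \eqref{eq:matching}. We have not optimized the numbers $63$ and $1/13$.

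We do not settle the two-color case. There we prove that Theorem \ref{thm:tik} survives even if Builder sees the colors more than $n^{1-\varepsilon}$ times.

\begin{theorem}\label{thm:batch}
For every $\varepsilon\in(0,1/2]$ there is $\delta>0$ such that, for all large $n$, some connected $n$-vertex graph $H$ of maximum degree three has the following property. If Builder draws his edges in batches of $\lceil n^{\varepsilon}\rceil$ and Painter two-colors each batch after seeing it, then Builder needs at least $n2^{\delta\sqrt{\log n}}$ edges to force a monochromatic $H$.
\end{theorem}

From \cite{RS,Tik} we borrow the idea of assembling $H$ from many random blocks that can be recognized locally, and the use of a separate color at vertices of large degree. What is new is the way Painter moves. For each color but the last, she keeps a block that is certainly still unfinished in any eventual copy of $H$ in that color. Builder may discover this block, so at regular intervals Painter passes the guarantee on to a block on which he has not been working.

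Section \ref{sec:general} turns this plan into a general criterion. We verify the criterion for four colors in Section \ref{sec:four}, and for three colors, where a parity argument is needed, in Section \ref{sec:three}. Theorem \ref{thm:batch} is proved in Section \ref{sec:two}.

\section{A criterion for $\tr(H;q)>n\sqrt{D}$}\label{sec:general}

Throughout the paper, $D$ is a sufficiently large power of two, $R$ is a positive integer, and
\[N=D^{R+1},\qquad \ell=N^3,\qquad W=\ell^4.\]
A \emph{host} is a finite graph on vertices of the board with maximum degree at most $D$ and no isolated vertices. A ball of radius $r$ in a host has at most $D^{r+1}$ vertices.

\subsection{Recognizing the blocks}

Let $\Sigma$ be a finite abelian group, and let $h,m$ be integers with $0\le m\le h$ and $3\log W\le h\le D$. The elements of $U=\Z_2^h\times\Sigma^m$ are called \emph{labels}, and we set $t=|U|$. Two labels are \emph{adjacent} if they differ in exactly one of their $h+m$ coordinates. For a vector $u$, let $u^{(i)}$ be obtained by replacing all coordinates after the $i$th with zero. The \emph{route} from $u$ to $v$ is the sequence $u+(v-u)^{(i)}$, where $i=0,1,\ldots,h+m$. Its consecutive terms are equal or adjacent. We use the same terms in $\Z_2^h$ and in $\Sigma^m$.

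Let $H$ be a connected graph of maximum degree at most $63$ whose vertex set is partitioned into nonempty \emph{blocks} $B_u$, $u\in U$. For $I\subseteq U$, write $H[I]$ for the subgraph induced by the blocks with labels in $I$.

\begin{definition}
The graph $H$ is a \emph{frame} if it comes with a relation ``$u$ is \emph{seen} at $x$ in $G$'', defined for labels $u$, hosts $G$, and vertices $x$ of $G$, such that the following hold.
\begin{itemize}
\item[(F1)] If $u$ and $v$ are equal or adjacent, then $H[\{u,v\}]$ has diameter at most $R$.
\item[(F2)] Whether $u$ is seen at $x$ depends only on the isomorphism type of the rooted graph induced by the ball of radius $R$ about $x$. If $u$ is seen at $x$ in $G$, then it is seen at $x$ in every host containing $G$.
\item[(F3)] If $\phi$ embeds $H[\{u\}]$ in $G$, then $u$ is seen at some vertex of $\phi(B_u)$.
\item[(F4)] At most $N^2$ labels are seen at any vertex of any host.
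\end{itemize}
\end{definition}

We shall obtain (F4) from the following union bound, which is that of \cite{Tik}.

\begin{lemma}\label{lem:select}
Suppose that the relations for the different labels are chosen independently at random and always satisfy (F2). If for all $u$, $G$, and $x$ the probability that $u$ is seen at $x$ in $G$ is at most $1/(2t)$, then some outcome satisfies (F4).
\end{lemma}

\begin{proof}
There are at most $2^{N^2}$ rooted balls of radius $R$ up to isomorphism. For each of them, the probability that $N^2+1$ labels are seen at the root is at most $t^{N^2+1}(2t)^{-N^2-1}=2^{-N^2-1}$.
\end{proof}

From now on let $H$ be a frame. For a host $G$, let $X_u(G)$ be the set of vertices within distance $R$ of a vertex at which $u$ is seen. By (F4),
\begin{equation}\label{eq:lists}
\text{every vertex lies in at most $\ell$ of the sets $X_u(G)$.}
\end{equation}
Given an injection $\phi$ defined on $B_u$, we say that $G$ \emph{exposes} $u$ if $u$ is seen in $G$ at a vertex of $\phi(B_u)$.

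\begin{lemma}\label{lem:spread}
Let $I$ be a connected set of labels, let $G$ be a host, and let $\phi$ be an injection from $V(H[I])$ to the board. Suppose that every edge of $\phi(H[I])$ with an end in $\bigcup_{u\in I}X_u(G)$ belongs to $G$, and that $G$ exposes some label of $I$. Then $G$ exposes every label of $I$, we have $\phi(B_u)\subseteq X_u(G)$ for all $u\in I$, and $\phi(H[I])\subseteq G$.
\end{lemma}

\begin{proof}
Let $u\in I$ be seen at $x\in\phi(B_u)$, and let $v\in I$ be equal or adjacent to $u$. By (F1), every vertex of $\phi(B_u\cup B_v)$ is joined to $x$ by a path of length at most $R$ in $\phi(H[I])$. Follow such a path from $x$. As long as its edges lie in $G$, the current vertex belongs to $X_u(G)$, so the next edge lies in $G$ as well. Hence $\phi(B_u\cup B_v)\subseteq X_u(G)$, and all edges of $\phi(H[I])$ meeting this set belong to $G$. By (F3), $G$ exposes $v$. The lemma follows since $I$ is connected.
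\end{proof}

\subsection{Guarding the probes}

Let $A$ and $C$ be the sets of vectors in $\Z_2^h$ supported on the first $\log W$ and the first $3\log W$ coordinates, respectively. Thus $A\subseteq C$, $|A|=W$, and $|C|=W^3$.

A \emph{probe} is a triple $p=(z,b,b')\in\Z_2^h\times\Sigma^m\times\Sigma^m$. Let $b_0,\ldots,b_m$ be the route from $b$ to $b'$. For $\alpha\in C$, define the \emph{column} and the \emph{sheet} of $\alpha$ by
\[K(\alpha)=\{(z+\alpha,b_0),\ldots,(z+\alpha,b_m)\},\qquad S(\alpha)=\bigcup_{i=\log W}^{3\log W}K(\alpha^{(i)}).\]
The \emph{base} of $p$ is $\bigcup_{\alpha\in A}K(\alpha)$. The columns are pairwise disjoint, while the base and the sheets are connected. The sheet $S(\alpha)$ links $K(\alpha)$ to a column of the base.

\begin{definition}\label{def:guard}
Let $G$ be a host. A tuple $(p_1,\ldots,p_{q-1})$ of probes is \emph{guardable} for $G$ if the pairs of board vertices that are not edges of $G$ have a coloring $\chi$ with colors $1,\ldots,q-1$ such that the following holds for every color $c$ and every $\alpha\in C$. Let $G^c$ consist of $G$ and all pairs of color $c$, and take columns, sheets, and the base with respect to $p_c$. If $\phi$ embeds $H[S(\alpha)]$ in $G^c$ and $\phi(H[K(\alpha)])\subseteq G$, then $G$ exposes a label of the base.
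\end{definition}

The game does not appear in this definition. It enters only through the following key lemma, which is proved in the next two subsections.

\begin{lemma}\label{lem:key}
Let $q\in\{3,4\}$ and let $H$ be a frame with $n$ vertices. Suppose that, for every host with at most $t\ell$ vertices, at least half of all $(q-1)$-tuples of probes are guardable. Then $\tr(H;q)>n\sqrt{D}$.
\end{lemma}

\subsection{Playing the game}

Fix a deterministic strategy for Builder, and let the game run for $Q=\lfloor n\sqrt{D}\rfloor$ rounds. We describe a randomized strategy for Painter. Call the last color \emph{gray}. From time to time Painter \emph{kills} some vertices, which then stay dead. She colors a new edge gray if and only if it has a dead end. She always kills a vertex as soon as its degree reaches $D$.

Divide the game into phases of $W^2$ rounds, the last of which may be shorter. Since $Q\ge t\ge W^2$, there are at most $2Q/W^2$ phases. Let $G_j$ be the graph formed by the non-gray edges of the first $j$ phases. It is a host. By (F1), each block has at most $N$ vertices, so $G_j$ has at most $2Q\le 2tN\sqrt{D}\le t\ell$ vertices.

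For each color $c<q$, Painter maintains a label $v_j^c$, where $v_0^c$ is arbitrary. She plays phase $j+1$ as follows.
\begin{enumerate}
\item She chooses a uniformly random guardable tuple for $G_j$, say $p_c=(z_c,b_c,b'_c)$ for $c<q$, and takes a corresponding coloring $\chi$. For each $c$, she kills $X_u(G_j)$ for all $u$ on the route from $v_j^c$ to $(z_c,b_c)$ and all $u$ in the base of $p_c$.
\item In the rounds of the phase, she colors every edge without a dead end according to $\chi$.
\item Call a label $u$ \emph{touched} if some edge of $G_{j+1}$ outside $G_j$ has an end in $X_u(G_{j+1})$. For each $c$, she chooses $\alpha_c$ uniformly among those elements of $C$ whose column in $p_c$ has no touched label. She kills $X_u(G_{j+1})$ for all $u$ in the sheet of $\alpha_c$, and sets $v_{j+1}^c=(z_c+\alpha_c,b_c)$.
\end{enumerate}
By \eqref{eq:lists}, at most $2W^2\ell\le W^3/2$ labels are touched. So at least half of $C$ is available in Step 3.

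\begin{claim}\label{cl:nocopy}
At the end of the game there is no copy of $H$ in any color $c<q$.
\end{claim}

\begin{proof}
Suppose that $\phi$ embeds $H$ in color $c$. We omit the index $c$ and show by induction that $G_j$ does not expose $v_j$. This contradicts (F3) for the last $j$. The case $j=0$ holds because $G_0$ has no vertices.

Assume that $G_j$ does not expose $v_j$, and consider phase $j+1$. An edge of $\phi(H)$ is not gray, so it was drawn while both of its ends were alive. In particular, if one of its ends is killed in Step 1, then it belongs to $G_j$. Apply Lemma \ref{lem:spread} to $G_j$ and the union of the route and the base, which is connected and contains $v_j$. We conclude that $G_j$ exposes no label of the base.

Now suppose that $G_{j+1}$ exposes $v_{j+1}$. By Step 3, Lemma \ref{lem:spread} applies to $G_{j+1}$ and $S(\alpha)$. It gives $\phi(H[S(\alpha)])\subseteq G_{j+1}$ and $\phi(B_u)\subseteq X_u(G_{j+1})$ for all $u\in S(\alpha)$. Since $K(\alpha)$ has no touched label, $\phi(H[K(\alpha)])\subseteq G_j$. Moreover, every edge of $\phi(H[S(\alpha)])$ outside $G_j$ was drawn in this phase, so it has color $c$ under $\chi$. By Definition \ref{def:guard}, $G_j$ exposes a label of the base, a contradiction.
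\end{proof}

\subsection{Counting the dead vertices}

\begin{claim}\label{cl:count}
In each phase, the expected number of vertices killed in Steps 1 and 3 is at most $W\ell^3$.
\end{claim}

\begin{proof}
Put $w_j(u)=|X_u(G_j)|$. By (F2), this is nondecreasing in $j$, and a vertex of $X_u(G_{j+1})\setminus X_u(G_j)$ lies within distance $2R$ in $G_{j+1}$ of an end of a new edge. There are at most $2W^2D^{2R+1}\le2W^2\ell$ such vertices. Hence \eqref{eq:lists} gives
\begin{equation}\label{eq:sums}
\sum_{u\in U}w_j(u)\le t\ell^2,\qquad \sum_{u\in U}\bigl(w_{j+1}(u)-w_j(u)\bigr)\le 2W^2\ell^2.
\end{equation}

Fix a color $c<q$, and let $p=(z,b,b')$ and $\alpha$ be the choices for this color in phase $j+1$. For fixed $i\in[\log W,3\log W]$, $i'\in[0,m]$, and $s\in U$, consider the random label
\[u=(z+\alpha^{(i)},b_{i'})+s.\]
Given the play before the phase, the function $w_j$ is determined, and each value of $(p,\alpha)$ has at most four times its uniform probability. If $(p,\alpha)$ were uniform, then $u$ would be uniform. So $\E\,w_j(u)\le4\ell^2$ by \eqref{eq:sums}. Given the play before Step 3, the function $w_{j+1}-w_j$ is determined. Also, $u$ then takes each value with probability at most $2/W$, since at most $W^2$ elements of $C$ share the same $\alpha^{(i)}$. Using \eqref{eq:sums} again, we obtain
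\begin{equation}\label{eq:one}
\E\,w_{j+1}(u)\le 4\ell^2+4W\ell^2\le5W\ell^2.
\end{equation}

By \eqref{eq:one} with $s=0$, the sheet costs at most $5(h+1)^2W\ell^2$ vertices in expectation. Each of the at most $(h+1)W$ labels of the base takes every value with probability at most $2/t$, given the earlier play. So the base costs at most $2(h+1)W\ell^2$ vertices in expectation.

The route costs nothing if $j=0$. For $j\ge1$, the difference $(z,b)-v_j$ takes every value with probability at most $2/t$, given the earlier play. Hence the $i$th label of the route costs at most
\[\frac2t\sum_{s\in U}\E\,w_j\bigl(v_j+s^{(i)}\bigr)\le10W\ell^2\]
vertices in expectation, where we used \eqref{eq:one} for the preceding phase. The route has at most $2h+1$ labels.

As $h\le D$, the total over the at most three colors is $O(D^2W\ell^2)$. This is at most $W\ell^3$ because $\ell\ge D^6$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
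At most $2Q/D$ vertices are killed because of their degree. By Claim \ref{cl:count}, the expected number of other dead vertices is at most $(2Q/W^2)W\ell^3=2Q/\ell$. So some play ends with at most $4Q/D\le4n/\sqrt{D}$ dead vertices. They cover all gray edges, whereas every vertex cover of $H$ has at least $(n-1)/63$ vertices. Thus this play has no gray $H$, and by Claim \ref{cl:nocopy} it has no monochromatic $H$ at all. Since Builder's strategy was arbitrary, the lemma follows.
\end{proof}

\section{$\tr(H;4)\ge n2^{\delta\sqrt{\log n}}$}\label{sec:four}

In this section we prove Theorem \ref{thm:main}(a). Let $\gamma$ be a large integer, and set
\[D=2^{\gamma},\qquad k=D^4,\qquad R=16\gamma+3,\qquad m=0,\qquad 1600\gamma^2\le h\le D.\]
Then $\ell\le2^{51\gamma^2}$, and hence $t=2^h\ge\ell^{30}$.

\subsection{Building the frame}

The block $B_u$ consists of two complete binary trees $T_u$ and $T'_u$ of height $4\gamma$, an edge joining their roots, and a uniformly random cycle $F_u$ through the $k$ leaves of $T_u$. The cycles are chosen independently. The graph $T_u\cup F_u$ is the one used in \cite{Tik}. If $u$ and $v$ differ only in the $i$th coordinate, we join the $i$th leaf of $T'_u$ to the $i$th leaf of $T'_v$. The resulting graph $H$ is connected, has maximum degree three, and satisfies (F1).

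We say that $u$ is seen at $x$ in $G$ if $T_u\cup F_u$ has an embedding in $G$ that sends the root to $x$. Then (F2) and (F3) are clear. For given $G$ and $x$, the tree $T_u$ has at most $D^{2k}$ such embeddings, and each of them maps at most $D^k$ cycles through the leaves into $G$. So $u$ is seen at $x$ with probability at most
\[\frac{2D^{3k}}{(k-1)!}\le2k\Bigl(\frac{\e}{D}\Bigr)^k\le2^{-k}\le\frac1{2t}.\]
By Lemma \ref{lem:select}, we can fix the cycles so that $H$ is a frame.

\subsection{Guarding three probes}

Let $G$ be a host with at most $t\ell$ vertices. Since $m=0$, a probe is just a label. Choose $z_1,z_2,z_3$ independently and uniformly, and put $Z_c=\bigcup_{\alpha\in C}X_{z_c+\alpha}(G)$. By \eqref{eq:lists}, a given vertex lies in $Z_c$ with probability at most $\ell W^3/t=\ell^{13}/t$. So the probability that two of the sets $Z_c$ intersect is at most $3t\ell(\ell^{13}/t)^2<1/2$.

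Suppose that they are pairwise disjoint. A pair of vertices meets at most two of them, so we can let $\chi(xy)$ be a color $c$ with $x,y\notin Z_c$. Then every edge of $G^c$ that meets $Z_c$ belongs to $G$. If $\phi$ and $\alpha$ are as in Definition \ref{def:guard}, then $G$ exposes $z_c+\alpha$ by (F3). By Lemma \ref{lem:spread}, it exposes all of $S(\alpha)$, which contains a label of the base. Thus the triple is guardable, and Lemma \ref{lem:key} applies with $q=4$.

Given a large $n$, take $\gamma=\lfloor\sqrt{\log n}/50\rfloor$, and let $h$ be the largest integer with $2^h(4k-2)\le n$. Then $h$ lies in the required range, and the frame has more than $n/2$ vertices. We raise its order to $n$ by attaching a path to a vertex of degree one. The new graph has four-color online Ramsey number greater than $n2^{\gamma/2-1}$, which proves Theorem \ref{thm:main}(a).

\section{$\tr(H;3)\ge n2^{\delta(\log n)^{1/13}}$}\label{sec:three}

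We now prove Theorem \ref{thm:main}(b). When $\chi$ has only two colors, a pair joining $Z_1$ to $Z_2$ must help Builder in one of them. We color such pairs by a parity rule, which prevents new monochromatic triangles on certain edges of $G$. The frame will contain so many triangles that this weaker protection is enough.

Let $\gamma$ be a large even integer. Asymptotic notation in this section refers to $\gamma\to\infty$. Set
\begin{gather*}
D=2^{\gamma},\qquad d=\sqrt{D},\qquad \lambda=\gamma^3,\qquad \kappa=\gamma^5,\qquad k=2^{\kappa},\qquad R=\gamma^9,\\
m=\gamma^6,\qquad |\Sigma|=2^{\gamma^7},\qquad \rho=\gamma^{12}/2,\qquad \gamma^{13}\le h\le\gamma^{14}.
\end{gather*}
Then $\log\ell$ and $\log W$ are $O(\gamma^{10})$, while $|\Sigma|^m=D^{2\rho}=2^{\gamma^{13}}$ and $t\ge2^{2\gamma^{13}}$.

\subsection{Building the frame}

For each $a\in\Z_2^h$, take a complete binary tree $T_a$ of height $\gamma$. For every two adjacent vectors, join a leaf of one tree to a leaf of the other, using no leaf twice. Call the resulting graph $\Gamma$. Define $\Gamma'$ in the same way from complete binary trees $T'_b$ of height $2\gamma^7$, where $b\in\Sigma^m$. There are enough leaves because $h\le 2^\gamma$ and $m|\Sigma|\le2^{2\gamma^7}$.

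Let $T$ be a complete binary tree of height $\kappa+\gamma$ with root $r$. Its $k$ vertices at depth $\kappa$ are called \emph{branch vertices}, and each of them has $D$ leaves below it. Independently for each label $u$, let $M_u$ be a uniformly random perfect matching between the $kD/2$ leaves in the left half of $T$ and the $kD/2$ leaves in the right half. Replacing every leaf by the branch vertex above it turns $M_u$ into a $D$-regular loopless multigraph $F_u$ on the branch vertices. Each edge of $F_u$ corresponds to a path of length $2\gamma+1$ in $T\cup M_u$.

Recall that two distinct vertices of a strong product $\boxtimes$ are adjacent if they are equal or adjacent in every coordinate. Define
\[H=(\Gamma\boxtimes\Gamma'\boxtimes T)\cup\bigcup_{u=(a,b)\in U}\bigl(T_a\boxtimes T'_b\boxtimes(T\cup M_u)\bigr),\]
with blocks $B_{(a,b)}=V(T_a)\times V(T'_b)\times V(T)$. This graph is connected and has maximum degree at most $4^3-1=63$. The diameter in (F1) is at most $8\gamma^7+1\le R$.

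Call an injection from the vertices of a multigraph to a host \emph{short} if it sends adjacent vertices to vertices at distance at most $\lambda$. We say that $u$ is seen at $x$ in $G$ if there are a subgraph $F$ of $F_u$ and a vertex $v$ of $F$ such that
\begin{itemize}
\item $F$ has at least $d|V(F)|$ edges,
\item every vertex of $F$ is within distance $\kappa+1$ of $v$ in $F$, and
\item some short injection from $F$ to $G$ sends $v$ to $x$.
\end{itemize}
Since $\lambda(\kappa+2)\le R$, condition (F2) holds.

\begin{claim}\label{cl:dense}
If a subgraph of $F_u$ with at least $4dk$ edges has a short injection to $G$, then $u$ is seen at some vertex of the image.
\end{claim}

\begin{proof}
Deleting vertices of degree less than $4d$ one at a time leaves a nonempty subgraph of minimum degree at least $4d$. In this subgraph, let $V_i$ be the ball of radius $i$ about some vertex $v$. As there are at most $2^\kappa$ vertices, $|V_{i+1}|\le2|V_i|$ for some $i\le\kappa$. Then $V_{i+1}$ spans at least $2d|V_i|\ge d|V_{i+1}|$ edges, and so it induces a suitable $F$.
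\end{proof}

An embedding of $H[\{u\}]$ contains a copy of $T\cup M_u$, which gives a short injection of all of $F_u$. So Claim \ref{cl:dense} implies (F3).

\begin{claim}
For given $u$, $G$, and $x$, the probability that $u$ is seen at $x$ in $G$ is at most $1/(2t)$.
\end{claim}

\begin{proof}
Let $G'$ join the vertices at distance at most $\lambda$ in $G$. Its maximum degree is at most $D'=D^{\lambda+1}$, and $(D'D)^2\le k$. Suppose that $F$ has $s$ vertices. Its image is a connected set in $G'$ containing $x$, so it is the vertex set of a walk of length $2s-2$ from $x$. Hence there are at most $(D'^2k)^s\le k^{2s}$ choices for $V(F)$ and the injection.

For each choice, at most $sD'D^2$ pairs of leaves lie below two branch vertices with adjacent images in $G'$, and $M_u$ must contain $ds$ of these pairs. A random perfect matching between two sets of size $y$ contains $j\le y$ given pairs with probability at most $(y-j)!/y!\le(\e/y)^j$. So this event has probability at most
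\[\binom{sD'D^2}{ds}\Bigl(\frac{2\e}{kD}\Bigr)^{ds}\le\Bigl(\frac{2\e^2D'D}{dk}\Bigr)^{ds}\le k^{-ds/2}.\]
The total is at most $\sum_{s\ge1}k^{(2-d/2)s}\le2^{-d}$. This is at most $1/(2t)$, since $d=2^{\gamma/2}$ and $\log t\le2\gamma^{14}$.
\end{proof}

By Lemma \ref{lem:select}, we can fix the matchings so that $H$ is a frame.

\subsection{Coloring by parity}

Let $G$ be a host with at most $t\ell$ vertices. The \emph{top} and the \emph{bottom} of a probe $(z,b,b')$ are the vertex sets
\[\bigcup_{\alpha\in C}X_{(z+\alpha,b)}(G)\qquad\text{and}\qquad\bigcup_{\alpha\in C}X_{(z+\alpha,b')}(G).\]
For a pair $(p_1,p_2)$ of probes, let $f_c(x)$ be the distance in $G$ from the top of $p_c$ to $x$, which may be infinite. Put $Z_c=\{x:f_c(x)\le\rho\}$. Call the pair \emph{separated} if
\begin{itemize}
\item[(S1)] the bottom of $p_c$ is disjoint from $Z_c$ for $c=1,2$, and
\item[(S2)] $Z_1$ and $Z_2$ are disjoint, and no edge of $G$ joins them.
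\end{itemize}

Choose the two probes independently and uniformly. By \eqref{eq:lists}, a given vertex lies in the top of a probe with probability at most $\ell^{13}/t$. Given $z$ and $b$, a given vertex lies in the bottom for at most $\ell$ values of $b'$. Summing over the ordered pairs of vertices at distance at most $\rho$, we see that (S1) fails with probability at most
\[2\cdot t\ell D^{\rho+1}\cdot\frac{\ell^{13}}{t}\cdot\frac{\ell}{|\Sigma|^m}=o(1).\]
If (S2) fails, then the two tops are at distance at most $2\rho+1$. This has probability at most $t\ell D^{2\rho+2}(\ell^{13}/t)^2=o(1)$. So at least half of all pairs are separated, and it remains to show that separated pairs are guardable.

Fix a separated pair, and let $xy$ be a pair of vertices that is not an edge of $G$. If $x\in Z_1$ and $y\in Z_2$, let $\chi(xy)=1$ when $f_1(x)+f_2(y)$ is even, and $\chi(xy)=2$ when it is odd. Every other pair misses some $Z_c$, and we give it such a color $c$.

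Fix a color $c$. For $0\le i<\rho$, an \emph{$i$-edge} is an edge of $G$ on whose ends $f_c$ takes the values $i$ and $i+1$. We refer to $i$ as a \emph{level}. An edge is an $i$-edge for at most one level $i$.

\begin{claim}\label{cl:triangle}
For each level $i$, every triangle of $G^c$ contains zero or two $i$-edges.
\end{claim}

\begin{proof}
Let $xx'y$ be a triangle of $G^c$ in which $xx'$ is an $i$-edge, so that $x,x'\in Z_c$. Suppose that $xy\notin G$. Then $\chi(xy)=c$, which forces $y\in Z_{3-c}$. By (S2), we have $x'y\notin G$. As $f_c(x)$ and $f_c(x')$ have different parities, $\chi(x'y)\ne c$, a contradiction. So $xy\in G$, and likewise $x'y\in G$. Hence $f_c(y)\in\{i,i+1\}$, and exactly one of $xy$ and $x'y$ is an $i$-edge.
\end{proof}

For paths $P$ and $P'$, the \emph{rectangle} on $P\times P'$ is the plane grid with one diagonal added in each square. It is a subgraph of $P\boxtimes P'$. Its \emph{sides} are the copies of $P$ at the ends of $P'$, and its \emph{rims} are the copies of $P'$ at the ends of $P$. The next claim is the path-following argument familiar from Sperner's lemma and the game of Hex.

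\begin{claim}\label{cl:hex}
Suppose that a rectangle in $G^c$ has no $i$-edge on its rims and an odd number of $i$-edges on one side. Then the other side also has an odd number of $i$-edges, and some connected subgraph formed by $i$-edges of the rectangle contains an edge of each side.
\end{claim}

\begin{proof}
This is trivial if $P'$ is a single vertex. Otherwise, form an auxiliary graph on the $i$-edges of the rectangle, joining two of them if they bound a common triangular face. By Claim \ref{cl:triangle}, interior $i$-edges have degree two and those on the sides have degree one. So the paths of the auxiliary graph pair up the $i$-edges on the sides. An odd number of these paths run from one side to the other, which gives both statements.
\end{proof}

\subsection{Reaching the base}

Write $p_c=(z,b,b')$. Let $\alpha\in C$, and let $\phi$ embed $H[S(\alpha)]$ in $G^c$ with $\phi(H[K(\alpha)])\subseteq G$. We identify the vertices of $H[S(\alpha)]$ with their images. Put $a=z+\alpha^{(\log W)}$. We must find a label of the base that $G$ exposes. We first choose the label and then construct a short injection for it.

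Let $P$ be a path in $\Gamma'$ from $T'_b$ to $T'_{b'}$ that passes in order through the trees on the route from $b$ to $b'$. It consists of at most $m+1$ \emph{segments}, each lying in one tree and having length at most $4\gamma^7$, and at most $m$ edges between segments. Let $P'$ be a path in $\Gamma$ from a vertex $x'$ of $T_{z+\alpha}$ to a vertex $x$ of $T_a$ that uses only the trees $T_{z+\alpha^{(i)}}$ with $\log W\le i\le3\log W$. Its length is $O(\gamma\log W)=O(\gamma^{11})$.

By (F1) and (F3), we have $B_u\subseteq X_u(G)$ for all $u\in K(\alpha)$. Hence $\{x'\}\times P\times\{r\}$ is a path in $G$ from the top of $p_c$ to its bottom. The $i$-edges are exactly the edges of $G$ leaving the set $\{f_c\le i\}$. So by (S1), this path has an odd number of $i$-edges for each of the $\rho$ levels.

Apply Claim \ref{cl:hex} to the rectangle on $P'\times P\times\{r\}$, whose sides are copies of $P$. Its rims have $O(\gamma^{11})$ edges. Thus $\{x\}\times P\times\{r\}$ has an odd number of $i$-edges for all but $O(\gamma^{11})$ levels. Discard the at most $m$ levels that occur between segments. Each remaining level occurs an odd number of times on some segment. So there are a segment $P^*$, say in $T'_{b^*}$, and a set $J$ of levels with
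\[|J|\ge\frac{\rho-O(\gamma^{11})}{m+1}\ge\frac{\gamma^6}{3},\]
such that $\{x\}\times P^*\times\{r\}$ has an odd number of $i$-edges for all $i\in J$. The label $u=(a,b^*)$ belongs to the base.

\begin{claim}
The host $G$ exposes $u$.
\end{claim}

\begin{proof}
For a vertex $v$ of $T$, write $P_v=\{x\}\times P^*\times\{v\}$. These paths are pairwise disjoint and lie in $B_u$. Every path from $v$ to $v'$ in $T\cup M_u$ gives a rectangle in $H[\{u\}]$ with sides $P_v$ and $P_{v'}$.

Fix an edge $vv'$ of $F_u$. Let $\Pi_1$ be the rectangle given by the path from $r$ to $v$ in $T$, and let $\Pi_2$ be the rectangle given by the path of length $2\gamma+1$ that corresponds to this edge. Call $i\in J$ \emph{good} for the edge if
\begin{itemize}
\item[(i)] no rim of $\Pi_1$ or $\Pi_2$ contains an $i$-edge,
\item[(ii)] each of $P_v$ and $P_{v'}$ contains at most $\gamma^2$ $i$-edges, and
\item[(iii)] $\Pi_2$ contains at most $\lambda=\gamma^3$ $i$-edges.
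\end{itemize}
The rims have $O(\gamma^5)$ edges, the two paths have $O(\gamma^7)$ edges, and $\Pi_2$ has $O(\gamma^8)$ edges. So each condition excludes $O(\gamma^5)$ levels, and at least half of $J$ is good.

Let $i$ be good. Claim \ref{cl:hex} for $\Pi_1$ shows that $P_v$ has an odd number of $i$-edges. The same claim for $\Pi_2$, together with (iii), then gives an $i$-edge of $P_v$ and an $i$-edge of $P_{v'}$ that lie in a connected subgraph of $G$ with at most $\lambda$ edges.

Now choose $i\in J$ uniformly at random. Independently for each branch vertex $v$ such that $P_v$ has an $i$-edge, choose one of these edges uniformly, and let $\iota(v)$ be one of its ends. Then $\iota$ is an injection to $B_u\cap V(G)$. By (ii) and the previous paragraph, each edge of $F_u$ has probability at least $1/(2\gamma^4)$ that $\iota$ is defined on both of its ends and sends them to vertices at distance at most $\lambda$ in $G$. Hence, for some outcome, $\iota$ is a short injection of a subgraph of $F_u$ with at least
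\[\frac{kD}{2}\cdot\frac1{2\gamma^4}\ge4dk\]
edges. By Claim \ref{cl:dense}, the label $u$ is seen at a vertex of $B_u$.
\end{proof}

Thus every separated pair is guardable, and Lemma \ref{lem:key} applies with $q=3$.

Given a large $n$, let $\gamma$ be the largest even integer with $3\gamma^{13}\le\log n$. All blocks have the same size, which is at most $N$ and does not depend on $h$. Let $h$ be the largest integer for which $t$ blocks have at most $n$ vertices in total. Then $\gamma^{13}\le h\le\gamma^{14}$, and the frame has more than $n/2$ vertices. We raise its order to $n$ by attaching a path to a vertex with third coordinate $r$, whose degree is less than $63$. The new graph has three-color online Ramsey number greater than $n2^{\gamma/2-1}$, which proves Theorem \ref{thm:main}(b).

\section{The two-color case}\label{sec:two}

With a single non-gray color, $G^1$ is the complete graph and guarding is no longer possible. However, a Painter who sees a whole phase before coloring it needs no guard.

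\begin{proof}[Proof of Theorem \ref{thm:batch}]
Use the frame $H$ of Section \ref{sec:four} with $\gamma=\lfloor\sqrt{\varepsilon\log n}/50\rfloor$, choosing $h$ as before so that its order $n_0$ satisfies $n/2<n_0\le n$. The batch size $L=\lceil n^{\varepsilon}\rceil$ satisfies $\ell^3\le L\le t/(4\ell)$. Fix a deterministic strategy for Builder that uses at most $Q=n_0\sqrt{D}$ edges.

Let $G_j$ be formed by those edges of the first $j$ batches that are among the first $D$ edges drawn at each of their ends. It is a host with at most $t\ell$ vertices. Define touched labels as in Step 3, and let $v_0$ be arbitrary. After seeing batch $j+1$, Painter chooses $v_{j+1}$ uniformly among the untouched labels, of which there are at least $t-2L\ell\ge t/2$. She kills $X_u(G_j)$ for all $u$ on the route from $v_j$ to $v_{j+1}$. She then colors an edge of the batch red if it lies in $G_{j+1}$ and has no dead end, and gray otherwise.

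Suppose that $\phi$ embeds $H$ in red. If $G_{j+1}$ exposes $v_{j+1}$, then so does $G_j$ by (F2), because $v_{j+1}$ is untouched. Lemma \ref{lem:spread}, applied to the route, then shows that $G_j$ exposes $v_j$. The last host exposes every label, so $G_0$ exposes $v_0$, which is impossible.

For $j\ge1$, the host $G_j$ is determined before $v_j$ is chosen. Given the play up to that point, each value of $(v_j,v_{j+1})$ has probability at most $4/t^2$. So each label of the route costs at most $4\ell^2$ vertices in expectation, by the first inequality in \eqref{eq:sums}. Hence some play ends with at most $(Q/L)\cdot4(h+1)\ell^2\le Q/D$ dead vertices. Together with the at most $2Q/D$ vertices of degree greater than $D$, they cover all gray edges. As $3Q/D=3n_0/\sqrt{D}$, there is no gray $H$ either. Attaching a path as in Section \ref{sec:four} completes the proof.
\end{proof}

\end{document}
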